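\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Problem}{Problem}
\newtheorem*{Conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Multiplicity of the second Neumann eigenvalue on convex domains and their affine images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the convex planar domains whose second Neumann eigenvalue is double. Up to similarity, every bounded convex planar domain has exactly one affine image with this property, namely the image that maximizes the eigenvalue at fixed area. In $\R^n$, every bounded convex domain has an affine image on which the second eigenvalue has the largest possible multiplicity $n$, and this image is unique for $n\le4$. No symmetry or smoothness is assumed. We also lower the diameter-to-width ratio that guarantees simplicity in the plane from the value $3.06$ of Ba\~nuelos and Burdzy to $1.71$, and we obtain the conjectured sharp value $\sqrt2$ for centrally symmetric domains. The main estimate says that more than a fraction $4/(n+4)$ of the energy of a second eigenfunction is carried by its mean gradient. For $n\le4$, this makes every crossing of full multiplicity transversal.
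\end{abstract}

{\bf Keywords:} Neumann eigenvalues; Multiplicity; Convex domains; Affine images; Transversality

{\bf 2020 Mathematics Subject Classification.} Primary: 35P15, 35J05; Secondary: 52A40, 58J50.

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with outward unit normal $\nu$. We are concerned with the problem
\begin{equation}\label{eq:neumann}
\begin{cases}
\Delta u+\mu u=0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
understood in the weak sense. Its eigenvalues, repeated according to multiplicity, are
\[
0=\mu_1<\mu_2\le\mu_3\le\cdots .
\]

The eigenspace of $\mu_2$ describes the large-time temperature profile of an insulated body. Its dimension has therefore been studied alongside the hot spots conjecture of Rauch. A proof of that conjecture for smooth simply connected planar domains was recently announced in \cite{OpenAI}. It applies to simple and multiple eigenvalues alike, and leaves the following question untouched.

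\begin{Problem}
For which convex planar domains is $\mu_2$ a multiple eigenvalue?
\end{Problem}

On such domains the multiplicity is at most two \cite{Nadirashvili,BB}. In 1999, Ba\~nuelos and Burdzy \cite[Proposition 2.4]{BB} proved simplicity when the diameter $D$ and the minimal width $w$ satisfy $D/w>4j_{0,1}/\pi\approx3.06$, where $j_{0,1}=2.4048\ldots$ is the first zero of the Bessel function $J_0$. They halved this constant under an assumption of reflection symmetry. Jerison and Nadirashvili \cite{JN} treated the hot spots problem with two axes of symmetry in 2000, but the multiplicity remained undecided even in that class; see the discussion in \cite{AB08}. Atar and Burdzy proved simplicity for lip domains other than the square \cite{AB04}, and later for a class of smooth convex domains \cite{AB08}. For triangles, $\mu_2$ is double only in the equilateral case \cite{AB04,Siudeja}. Hu \cite{Hu} obtained simplicity for thin convex domains in every dimension. The square has a double eigenvalue and $D/w=\sqrt2$, which leads to a quantitative form of the problem going back to \cite{BB}; compare \cite[Conjecture 1.5]{Hu}.

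\begin{Conjecture}
If $\Omega\subset\R^2$ is convex and $D/w>\sqrt2$, then $\mu_2(\Omega)$ is simple.
\end{Conjecture}

The work closest to ours is that of Deng, Gui, Jiang, Yang, Yao and Zou \cite{DGJYYZ}. For isosceles trapezoids and kites of varying height, they showed that $\mu_2$ is double for at most one height. Their key estimate for kites, \cite[Lemma 4.3]{DGJYYZ}, comes from inserting the two functions $y\varphi$ and $\varphi_y$ into the nonnegative quadratic form of a mixed problem on half of the kite. It bounds the vertical energy of the symmetric eigenfunction $\varphi$ by one eighth of the total. This leads to transversality of every crossing, and hence to uniqueness. The present paper rests on that idea. We find that the reflection can be dispensed with, and that the same pair of functions is effective on every convex domain.

In higher dimensions, Klartag \cite{Klartag} proved for smooth uniformly convex bodies that a second eigenfunction has nonzero mean gradient, so that the multiplicity is at most $n$. Barthe and Klartag \cite{BK} showed, in the setting of log-concave measures, that an irreducible symmetry group forces multiplicity $n$. We know of no earlier existence or uniqueness theorem for this maximal multiplicity on general convex domains.

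\subsection{Main results}

All domains below are bounded, open and convex. We call $\Omega\subset\R^n$ a \emph{transition domain} if $\mu_2(\Omega)$ has multiplicity $n$. Our first theorem answers the Problem.

\begin{Theorem}\label{thm1}
Let $\Omega\subset\R^2$ be a bounded convex domain.
\begin{enumerate}[(1)]
\item There is an invertible linear map $T$ such that $\mu_2(T\Omega)$ is double. If $L$ is invertible and $LT^{-1}$ is not a similarity, then $\mu_2(L\Omega)$ is simple.
\item The eigenvalue $\mu_2(\Omega)$ is double if and only if
\[
|\Omega|\,\mu_2(\Omega)\ge|L\Omega|\,\mu_2(L\Omega)\qquad\text{for every invertible linear map }L.
\]
\end{enumerate}
\end{Theorem}

Write $\av f=|\Omega|^{-1}\int_\Omega f\,dx$, and let
\[
C(\Omega)=\av{(x-\av x)\otimes(x-\av x)}
\]
be the covariance matrix of $\Omega$.

\begin{Theorem}\label{thm2}
Let $\Omega\subset\R^n$ be a bounded convex domain.
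\begin{enumerate}[(1)]
\item There is an invertible linear map $T$ such that $T\Omega$ is a transition domain.
\item If $n\le4$ and both $T_1\Omega$ and $T_2\Omega$ are transition domains, then $T_2T_1^{-1}$ is a similarity.
\item The multiplicity of $\mu_2(\Omega)$ is at most the number of eigenvalues of $C(\Omega)$ that exceed $\frac4{n+4}\|C(\Omega)\|$, where $\|\cdot\|$ is the operator norm.
\end{enumerate}
\end{Theorem}

The next result concerns the Conjecture.

\begin{Theorem}\label{thm3}
Let $\Omega\subset\R^2$ be a bounded convex domain whose second Neumann eigenvalue is double.
\begin{enumerate}[(1)]
\item We have $D/w<j_{0,1}/\sqrt2<1.71$.
\item If $\Omega$ is centrally symmetric, then $D/w\le\sqrt2$, with equality only for the square.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor4}
The following statements hold.
\begin{enumerate}[(1)]
\item For $n\le4$, every affine map of a transition domain onto itself is an isometry. In particular, the second Neumann eigenvalue of a tetrahedron is triple if and only if the tetrahedron is regular.
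\item Let $n\le4$, and let $\Omega\subset\R\times\R^{n-1}$ be invariant under all orthogonal maps of the second factor. Put $\Omega^h=\{(x,hy):(x,y)\in\Omega\}$. There is exactly one $h^*>0$ for which $\mu_2(\Omega^{h^*})$ has multiplicity $n$. Moreover:
\begin{enumerate}[(a)]
\item for $h<h^*$ the eigenvalue is simple, and its eigenfunction is invariant;
\item for $h>h^*$ the multiplicity is $n-1$, and all second eigenfunctions are odd in $y$.
\end{enumerate}
\item Every maximizer of $|\partial\Omega|^2\mu_2(\Omega)$ among convex planar domains has a double second eigenvalue.
\end{enumerate}
\end{Corollary}

Part (2) extends the classification of convex kites in \cite{DGJYYZ} to all convex planar domains with an axis of symmetry, and to all convex solids of revolution. The maximizers in part (3) exist. They are conjectured to be the square and the equilateral triangle, following a question of Laugesen, Polterovich and Siudeja; see \cite{HLL}. Part (3) reduces that conjecture to transition domains.

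Two questions are not settled here. We do not prove the Conjecture for domains without central symmetry in the range $\sqrt2<D/w<j_{0,1}/\sqrt2$. We also do not know whether Theorem~\ref{thm2}(2) holds for $n\ge5$.

\subsection{Sketch of the proofs}

\noindent\textbf{1. The mean gradient.}
The Poincar\'e inequality defines a nonnegative quadratic form on $H^1(\Omega)$. We evaluate it on $\partial_iu+cx_iu$, where $u$ is a second eigenfunction, and sum over $i$. The case $c=0$ is Klartag's argument \cite{Klartag}, and the pairing with $x_iu$ is taken from \cite{DGJYYZ}. The best choice of $c$ gives
\[
|\av{\nabla u}|^2>\frac4{n+4}\av{|\nabla u|^2}.
\]

\medskip
\noindent\textbf{2. Existence and uniqueness of the transition.}
This estimate shows that the domain has large variance in the direction of $\av{\nabla u}$. A fixed point argument, which compresses the domain in such directions, produces a transition domain. For $n\le4$, the mean gradient carries more than half of the energy. It follows that every nonzero infinitesimal strain acts nontrivially on the eigenspace of a transition domain. This is transversality in the sense of Arnold and Colin de Verdi\`ere \cite{CdV}, achieved within the affine deformations. The number of transitions is then constant while the domain is deformed into a ball, where it equals one.

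\medskip
\noindent\textbf{3. Diameter and width.}
A double eigenvalue provides an eigenfunction whose mean gradient points across the narrowest strip, and this gives $\mu_2w^2>8$. Under central symmetry, comparison with a plane wave improves the bound to $\mu_2w^2\ge\pi^2$. An eigenfunction of the square, used as a trial function, yields the reverse inequality whenever $D\ge\sqrt2\,w$.

\subsection{Outline of the paper}

Section~\ref{sec:pre} fixes notation and states the results that we quote. The energy estimates are derived in Section~\ref{sec:energy}. Section~\ref{sec:transition} contains the proofs of Theorems~\ref{thm1} and~\ref{thm2} and of Corollary~\ref{cor4}. Theorem~\ref{thm3} is proved in Section~\ref{sec:width}.

\section{Preliminaries}\label{sec:pre}

All functions are real valued. We denote the eigenspace of $\mu_2(\Omega)$ by $E(\Omega)$, and set
\[
m(u)=\av{\nabla u},\qquad V(\Omega)=\{m(u):u\in E(\Omega)\}\subset\R^n,\qquad \delta_n=\frac4{n+4}.
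\]
Convexity enters the energy estimates only through the next lemma.

\begin{Lemma}\label{lem:H2}
($H^2$ estimate, see \cite[Theorems 3.1.1.1 and 3.2.1.3]{Grisvard}) A Neumann eigenfunction $u$ of a bounded convex domain belongs to $H^2(\Omega)$ and satisfies
\[
\int_\Omega|D^2u|^2\,dx\le\int_\Omega(\Delta u)^2\,dx.
\]
\end{Lemma}

We recall why the constant one survives on nonsmooth domains. In the cited proof, $u$ is the weak $H^2(\Omega)$ limit of Neumann solutions $u_j$ of $-\Delta u_j+u_j=f$ on smooth convex domains $\Omega_j\supset\Omega$. Here $f=-\Delta u+u$ is extended by zero. The smooth case gives
\[
\int_{\Omega_j}\bigl(|D^2u_j|^2+2|\nabla u_j|^2+u_j^2\bigr)\le\int_\Omega f^2=\int_\Omega\bigl((\Delta u)^2+2|\nabla u|^2+u^2\bigr),
\]
and the inequality follows by lower semicontinuity.

\begin{Lemma}\label{lem:cheng}
(Diameter bound, see \cite{Cheng} and \cite[Corollary 2.1]{BB}) Every bounded convex planar domain satisfies $\mu_2D^2\le4j_{0,1}^2$.
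\end{Lemma}

\begin{Lemma}\label{lem:kakutani}
(Kakutani's fixed point theorem, see \cite{Kakutani}) Let $\mathcal S$ be a nonempty compact convex set in a finite-dimensional space. Suppose that $F$ assigns to each $R\in\mathcal S$ a nonempty convex set $F(R)\subset\mathcal S$, and that $F$ has closed graph. Then $R\in F(R)$ for some $R$.
\end{Lemma}

For a symmetric positive definite matrix $A$, put $\Omega_A=A^{-1/2}\Omega$. By polar decomposition, $T\Omega$ is congruent to $\Omega_A$ with $A=(T^{\mathsf T}T)^{-1}$. The substitution $f(x)=u(A^{-1/2}x)$ transforms \eqref{eq:neumann} on $\Omega_A$ into
\begin{equation}\label{eq:pullback}
\av{\nabla f\cdot A\nabla g}=\mu\av{fg}\qquad\text{for all }g\in H^1(\Omega),
\end{equation}
with averages over the fixed domain $\Omega$. Moreover,
\begin{equation}\label{eq:transform}
m(u)=A^{1/2}\av{\nabla f},\qquad C(\Omega_A)=A^{-1/2}C(\Omega)A^{-1/2}.
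\end{equation}
By the min--max principle, the eigenvalues are continuous in $A$. If $\mu_2(\Omega)$ is simple, with eigenfunction normalized by $\av{u^2}=1$, then $A\mapsto\mu_2(\Omega_A)$ is smooth near the identity $I$. The usual first variation formula reads
\begin{equation}\label{eq:HF}
\frac d{ds}\Big|_{s=0}\mu_2(\Omega_{I+sH})=\av{\nabla u\cdot H\nabla u}.
\end{equation}

\section{Energy estimates on convex domains}\label{sec:energy}

The results of this section are invariant under dilation, so in the proofs we assume that $\mu_2(\Omega)=1$. Define
\[
\Q(f,g)=\av{\nabla f\cdot\nabla g}-\av{fg}+\av f\av g,\qquad f,g\in H^1(\Omega).
\]
By the variational characterization of $\mu_2$, this form is nonnegative. Furthermore, $\Q(f,f)=0$ exactly when $f-\av f\in E(\Omega)$.

Let $u\in E(\Omega)$ satisfy $\av{u^2}=1$, so that $\av{|\nabla u|^2}=1$. Write $u_i=\partial_iu$ and $m_i=\av{u_i}$. Both $x_iu$ and $u_i$ lie in $H^1(\Omega)$, by Lemma~\ref{lem:H2}. Testing the equation for $u$ with $x_i$ gives $\av{x_iu}=m_i$. Testing it with $x_ig$, where $g\in H^1(\Omega)$, gives
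\[
\av{x_i\nabla u\cdot\nabla g}-\av{x_iug}=-\av{gu_i}.
\]
Consequently,
\[
\Q(x_iu,g)=\av{u\,\partial_ig-g\,u_i}+m_i\av g.
\]
Taking $g=x_iu$ and $g=u_i$, we obtain the first two of the identities
\begin{equation}\label{eq:three}
\begin{aligned}
\Q(x_iu,x_iu)&=1+m_i^2,\\
\Q(x_iu,u_i)&=\av{uu_{ii}}-\av{u_i^2}+m_i^2,\\
\Q(u_i,u_i)&=\av{|\nabla u_i|^2}-\av{u_i^2}+m_i^2.
\end{aligned}
\end{equation}
The third is the definition of $\Q$.

\subsection{The mean gradient}

\begin{Proposition}\label{prop:mean}
Every nonzero $u\in E(\Omega)$ satisfies
\begin{equation}\label{eq:mean}
|m(u)|^2>\delta_n\av{|\nabla u|^2}.
\end{equation}
In particular, $m:E(\Omega)\to V(\Omega)$ is an isomorphism, and $\Omega$ is a transition domain if and only if $V(\Omega)=\R^n$.
\end{Proposition}

\begin{proof}
Normalize $u$ as above and write $m=m(u)$. Sum \eqref{eq:three} over $i$, using $\Delta u=-u$ and Lemma~\ref{lem:H2}. This yields
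\[
\sum_i\Q(x_iu,x_iu)=n+|m|^2,\qquad
\sum_i\Q(x_iu,u_i)=-2+|m|^2,\qquad
\sum_i\Q(u_i,u_i)\le|m|^2.
\]
For $c>0$, the functions $\psi_i=u_i+cx_iu$ therefore satisfy
\begin{equation}\label{eq:sum}
0\le\sum_i\Q(\psi_i,\psi_i)\le(1+c)^2|m|^2-4c+nc^2.
\end{equation}

The first inequality is strict. Otherwise $\psi_i-\av{\psi_i}\in E(\Omega)$ for every $i$, so each function
\[
(\Delta+1)\psi_i=2cu_i
\]
is constant. Then $u$ is affine and $u=-\Delta u=0$, a contradiction. With $c=2/(n+2)$, inequality \eqref{eq:sum} now gives
\[
|m|^2>\frac{4c-nc^2}{(1+c)^2}=\frac4{n+4}.\qedhere
\]
\end{proof}

The first consequence relates the subspace $V(\Omega)$ to the shape of the domain.

\begin{Lemma}\label{lem:cov}
Let $C=C(\Omega)$. Then $\mu_2C\le I$, and
\[
\mu_2\,\xi\cdot C\xi>\delta_n\qquad\text{for every unit vector }\xi\in V(\Omega).
\]
Hence $\xi\cdot C\xi>\delta_n\|C\|$ for these vectors.
\end{Lemma}

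\begin{proof}
Translate $\Omega$ so that $\av x=0$. The first assertion follows by using linear trial functions. For the second, choose $u\in E(\Omega)$ with $m(u)=\xi$. Since $\mu_2=1$, we have $\av{xu}=\xi$ and $\av{u^2}=\av{|\nabla u|^2}<1/\delta_n$. By the Cauchy--Schwarz inequality,
\[
1=\av{(\xi\cdot x)u}^2\le(\xi\cdot C\xi)\av{u^2}<\frac{\xi\cdot C\xi}{\delta_n}.\qedhere
\]
\end{proof}

The second consequence is transversality. This is the only source of the restriction on the dimension.

\begin{Lemma}\label{lem:trans}
Let $n\le4$, let $\Omega$ be a transition domain, and let $H\ne0$ be a symmetric matrix. Then $\av{\nabla u\cdot H\nabla u}\ne0$ for some $u\in E(\Omega)$.
\end{Lemma}

\begin{proof}
After multiplying $H$ by a nonzero constant, we may assume that $\|H\|=1$ and $H\xi=\xi$ for some unit vector $\xi$. Since $V(\Omega)=\R^n$, there is $u\in E(\Omega)$ with $m(u)=\xi$. Write $\nabla u=\xi+Y$, where $\av Y=0$. Proposition~\ref{prop:mean} gives
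\[
\av{|Y|^2}=\av{|\nabla u|^2}-1<\frac n4\le1.
\]
Thus $\av{\nabla u\cdot H\nabla u}=1+\av{Y\cdot HY}\ge1-\av{|Y|^2}>0$.
\end{proof}

\subsection{Transverse energy in the plane}

For $n=2$, the bound of \cite[Lemma 4.3]{DGJYYZ} holds with the same constant on every convex domain. The direction of the mean gradient takes over the role of the symmetry axis.

\begin{Lemma}\label{lem:eighth}
Let $n=2$ and $u\in E(\Omega)$. In orthonormal coordinates $(x,y)$ such that $\av{u_y}=0$, one has
\[
\av{u_y^2}\le\tfrac18\av{|\nabla u|^2}.
\]
\end{Lemma}

\begin{proof}
Normalize $u$ as before, and put $e=\av{u_y^2}$ and $q=\Q(u_y,u_y)\ge0$. In the plane, Lemma~\ref{lem:H2} says that $\av{u_{xy}^2}\le\av{u_{xx}u_{yy}}$. Hence
\[
q\le\av{u_{yy}\Delta u}-e=-\av{uu_{yy}}-e.
\]
By \eqref{eq:three}, we get $\Q(yu,u_y)\le-q-2e$ and $\Q(yu,yu)=1$. The Cauchy--Schwarz inequality for $\Q$ implies $q+2e\le\sqrt q$. Therefore $2e\le\sqrt q-q\le1/4$.
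\end{proof}

\section{Transition domains}\label{sec:transition}

In this section we study the set of positive definite matrices
\[
Z(\Omega)=\{A:\ \mu_2(\Omega_A)=\mu_{n+1}(\Omega_A)=1\}.
\]
Since the multiplicity never exceeds $n$, a matrix $A$ belongs to $Z(\Omega)$ precisely when $\Omega_A$ is a transition domain with second eigenvalue one.

\subsection{Existence}

\begin{Lemma}\label{lem:closed}
Suppose that $A_j\to A$, where all these matrices are positive definite. If $\xi_j\in V(\Omega_{A_j})$ and $\xi_j\to\xi$, then $\xi\in V(\Omega_A)$.
\end{Lemma}

\begin{proof}
Choose $u_j\in E(\Omega_{A_j})$ with $m(u_j)=\xi_j$, and let $f_j$ be its pullback to $\Omega$. These functions have mean zero. By Proposition~\ref{prop:mean},
\[
\av{\nabla f_j\cdot A_j\nabla f_j}\le|\xi_j|^2/\delta_n.
\]
A subsequence therefore converges weakly in $H^1(\Omega)$ to some $f$. The limit satisfies \eqref{eq:pullback} with $\mu=\mu_2(\Omega_A)$, and $A^{1/2}\av{\nabla f}=\xi$. The claim follows from \eqref{eq:transform}.
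\end{proof}

\begin{Proposition}\label{prop:exist}
In every dimension, $Z(\Omega)$ is nonempty.
\end{Proposition}

\begin{proof}
It suffices to find one linear image of $\Omega$ that is a transition domain. We may thus assume that $C(\Omega)=I$, so that $C(\Omega_A)=A^{-1}$.

Let $\mathcal S$ be the set of positive semidefinite matrices of trace one, and let $\varepsilon=\delta_n/n$. For $R\in\mathcal S$, define
\[
F(R)=\{S\in\mathcal S:\ \operatorname{ran}S\subset V(\Omega_{R+\varepsilon I})\}.
\]
This set is convex, and it is nonempty because $V(\Omega_{R+\varepsilon I})\neq\{0\}$. Lemma~\ref{lem:closed} shows that $F$ has closed graph. By Lemma~\ref{lem:kakutani}, there is $R\in\mathcal S$ such that
\begin{equation}\label{eq:fixed}
\operatorname{ran}R\subset V(\Omega_A),\qquad A=R+\varepsilon I.
\end{equation}

Let $a$ and $b$ be the smallest and largest eigenvalues of $A$. Then $b\ge\varepsilon+1/n$. A unit eigenvector $\xi$ for $b$ lies in $\operatorname{ran}R$, and hence in $V(\Omega_A)$. Applying Lemma~\ref{lem:cov} to $\Omega_A$, we find
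\[
\frac1b=\xi\cdot A^{-1}\xi>\frac{\delta_n}a.
\]
Thus $a>\delta_nb>\varepsilon$, which means that $R$ is invertible. Now \eqref{eq:fixed} gives $V(\Omega_A)=\R^n$.
\end{proof}

\subsection{Uniqueness}

\begin{Proposition}\label{prop:unique}
If $n\le4$, then $Z(\Omega)$ consists of a single matrix.
\end{Proposition}

\begin{proof}
\emph{Step 1: deformation to a ball.}
Assume that $0\in\Omega$, and let $p$ be the Minkowski functional of $\Omega$. For $0\le t\le1$, put
\[
p_t(x)=(1-t)|x|+tp(x),\qquad K_t=\{p_t<1\}.
\]
These domains are convex, $K_0$ is the unit ball $B$, and $K_1=\Omega$. Let $\varrho_t(x)=|x|/p_t(x)$. The map $\Phi_t(x)=\varrho_t(x)x$ is bi-Lipschitz from $B$ onto $K_t$, with
\[
D\Phi_t=\varrho_tI+x\otimes\nabla\varrho_t,\qquad\det D\Phi_t=\varrho_t^{\,n}.
\]
Since $p$ is Lipschitz and comparable to $|x|$, both $D\Phi_t$ and its inverse matrix depend continuously on $t$ in $L^\infty(B)$.

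We use $\Phi_t$ to identify $H^1(K_t)/\R$ with the fixed Hilbert space $X=H^1(B)/\R$. On $X$, consider the forms
\[
q_{t,A}(f,g)=\av{\nabla f\cdot A\nabla g}-\av{fg}+\av f\av g,
\]
where gradients and averages are taken on $K_t$. They are affine in $A$ and norm continuous in $(t,A)$. We have $A\in Z(K_t)$ if and only if $q_{t,A}$ is nonnegative with an $n$-dimensional null space.

\emph{Step 2: compactness.}
Let $\mathcal Z=\{(t,A):0\le t\le1,\ A\in Z(K_t)\}$. By Lemma~\ref{lem:cov} and \eqref{eq:transform}, every $(t,A)\in\mathcal Z$ satisfies
\[
C(K_t)\le A\le\delta_n^{-1}C(K_t).
\]
Thus $A$ stays in a compact set of positive definite matrices. By Step 1 and the min--max principle, the eigenvalues of $(K_t)_A$ are continuous in $(t,A)$. Hence $\mathcal Z$ is compact.

\emph{Step 3: local structure.}
Fix $(t_0,A_0)\in\mathcal Z$. Write $X=N\oplus M$, where $N$ is the null space of $q_{t_0,A_0}$ and $M$ is the closed span of the higher eigenfunctions. The form $q_{t_0,A_0}$ is coercive on $M$, and so is $q_{t,A}$ for nearby parameters. For those parameters, define a quadratic form on $N$ by
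\[
G(t,A)(f)=\min_{g\in M}q_{t,A}(f+g,f+g).
\]
In block notation, $G=q_{NN}-q_{NM}q_{MM}^{-1}q_{MN}$. Thus $G$ and $\partial_AG$ are continuous. If $g_f$ denotes the minimizer, then
\[
q_{t,A}(f+g,f+g)=G(t,A)(f)+q_{t,A}(g-g_f,g-g_f).
\]
It follows that $(t,A)\in\mathcal Z$ if and only if $G(t,A)=0$.

At $(t_0,A_0)$, the off-diagonal blocks vanish. Therefore, for every symmetric $H$,
\[
\partial_AG(t_0,A_0)[H](f)=\av{\nabla f\cdot H\nabla f},\qquad f\in N.
\]
Apply Lemma~\ref{lem:trans} to the domain $(K_{t_0})_{A_0}$ and the matrix $A_0^{-1/2}HA_0^{-1/2}$. It shows that $\partial_AG(t_0,A_0)$ is injective. Symmetric matrices and quadratic forms on $N$ both form spaces of dimension $n(n+1)/2$, so this derivative is invertible. By the implicit function theorem, $\mathcal Z$ coincides near $(t_0,A_0)$ with the graph of a continuous function of $t$, defined on a neighborhood of $t_0$ in $[0,1]$.

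\emph{Step 4: counting.}
By Steps 2 and 3, the projection $\mathcal Z\to[0,1]$ is a local homeomorphism from a compact space. The sets $Z(K_t)$ are consequently finite, and they all have the same cardinality.

The finite set $Z(B)$ is invariant under conjugation by the connected group $SO(n)$. Each of its elements is therefore a symmetric matrix commuting with all rotations, hence a multiple $aI$ of the identity. The condition $\mu_2(B_{aI})=1$ determines $a$. So $Z(B)$, and with it $Z(\Omega)$, has at most one element. Proposition~\ref{prop:exist} completes the proof.
\end{proof}

\subsection{The classification and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Part (1) is Proposition~\ref{prop:exist}. For part (2), rescale $T_1$ and $T_2$ so that $\mu_2(T_i\Omega)=1$. Then both matrices $(T_i^{\mathsf T}T_i)^{-1}$ belong to $Z(\Omega)$. They coincide by Proposition~\ref{prop:unique}, so $T_2T_1^{-1}$ is orthogonal.

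For part (3), the multiplicity equals $\dim V(\Omega)$. By Lemma~\ref{lem:cov} and the min--max principle, $C(\Omega)$ has at least $\dim V(\Omega)$ eigenvalues larger than $\delta_n\|C(\Omega)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Part (1) is the case $n=2$ of Theorem~\ref{thm2}(1)--(2).

For part (2), consider $\mu_2(\Omega_A)$ on the set $\det A=1$. Lemma~\ref{lem:cov} gives
\[
\mu_2(\Omega_A)\le\|A^{-1/2}C(\Omega)A^{-1/2}\|^{-1}.
\]
The right side tends to zero as $A$ leaves every compact subset of this set. Hence the scale-invariant quantity $|L\Omega|\mu_2(L\Omega)$ attains its maximum at some image $K$ of $\Omega$.

Suppose that $\mu_2(K)$ is simple. Normalize its eigenfunction by $\av{u^2}=1$, and choose coordinates with $\av{u_y}=0$. The matrices $A_s=\operatorname{diag}(e^s,e^{-s})$ preserve area. By \eqref{eq:HF} and Lemma~\ref{lem:eighth},
\[
\frac d{ds}\Big|_{s=0}\mu_2(K_{A_s})=\av{u_x^2}-\av{u_y^2}\ge\tfrac34\mu_2(K)>0.
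\]
This contradicts maximality, so every maximizer has a double eigenvalue. Conversely, by part (1), an image with a double eigenvalue is similar to $K$, and is therefore a maximizer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor4}]
(1) Let $L$ be the linear part of an affine map of a transition domain $\Omega$ onto itself. Then $L\Omega$ is a translate of $\Omega$. Theorem~\ref{thm2}(2) shows that $L$ is a similarity, and $|\det L|=1$ makes it orthogonal.

Every permutation of the vertices of a tetrahedron extends to an affine map. A tetrahedron with a triple second eigenvalue must therefore be regular. Such a tetrahedron exists by Theorem~\ref{thm2}(1).

(2) If an orthogonal map $R$ preserves the domain, then $m(u\circ R)=R^{\mathsf T}m(u)$. Thus $V(\Omega^h)$ is a nonzero invariant subspace, and equals $\R e_1$, $e_1^\perp$ or $\R^n$. The sets
\[
I_1=\{h:e_1\in V(\Omega^h)\},\qquad I_2=\{h:e_1^\perp\subset V(\Omega^h)\}
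\]
cover $(0,\infty)$. They are relatively closed by Lemma~\ref{lem:closed}.

We have $C(\Omega^h)=\operatorname{diag}(c_1,c_2h^2,\dots,c_2h^2)$ with $c_1,c_2>0$. By Lemma~\ref{lem:cov}, small $h$ do not belong to $I_2$, and large $h$ do not belong to $I_1$. The two sets therefore intersect. By Theorem~\ref{thm2}(2), their intersection is a single point $h^*$. Connectedness gives $V(\Omega^h)=\R e_1$ for $h<h^*$ and $V(\Omega^h)=e_1^\perp$ for $h>h^*$. The multiplicities and symmetries follow from the injectivity of $m$.

(3) Let $\Omega$ be a maximizer, with perimeter $P$ and unit tangent $(\tau_x,\tau_y)$. Comparison with the square gives $P\sqrt{\mu_2}\ge4\pi$. Suppose that $\mu_2$ is simple, and choose coordinates with $\av{u_y}=0$. The quantity $\log(P^2\mu_2)$ is stationary under the stretching $(x,y)\mapsto(x,e^sy)$. By \eqref{eq:HF} and Lemma~\ref{lem:eighth}, this gives
\[
\frac1P\int_{\partial\Omega}\tau_y^2=\frac{\av{u_y^2}}{\av{|\nabla u|^2}}\le\frac18.
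\]
Hence $\frac78P\le\int_{\partial\Omega}\tau_x^2\le\int_{\partial\Omega}|\tau_x|\le2D$. Lemma~\ref{lem:cheng} now yields $P\sqrt{\mu_2}\le\frac{32}7j_{0,1}<11<4\pi$, a contradiction.
\end{proof}

\section{Diameter and width}\label{sec:width}

From now on $n=2$. We bound a double eigenvalue from below in terms of the width, and then compare this with upper bounds involving the diameter.

\subsection{Lower bounds for a double eigenvalue}

\begin{Lemma}\label{lem:eight}
If $\mu_2(\Omega)$ is double, then $\mu_2w^2>8$.
\end{Lemma}

\begin{proof}
Choose coordinates in which the projection of $\Omega$ onto the $y$-axis is $(-w/2,w/2)$. The length $\ell(y)$ of the horizontal section is concave. Thus $\ell(y)+\ell(-y)$ is even and concave, and so nonincreasing on $(0,w/2)$. Chebyshev's integral inequality gives $\av{y^2}\le w^2/12$. Since $V(\Omega)=\R^2$, Lemma~\ref{lem:cov} applies to $\xi=e_2$ and yields
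\[
\frac23<\mu_2\bigl(\av{y^2}-\av y^2\bigr)\le\frac{\mu_2w^2}{12}.\qedhere
\]
\end{proof}

Under central symmetry, we reach the sharp constant by means of a Helmholtz solution whose normal derivative has a known sign on each half of the boundary. Comparison functions with signed flux are also used, for a different purpose, in \cite{Siudeja} and \cite[Lemma 5.1]{DGJYYZ}.

\begin{Lemma}\label{lem:lower}
Suppose that $\Omega=-\Omega$, that $\mu_2(\Omega)$ is double, and that $\mu_2w^2\le\pi^2$. Then $\Omega$ is a square.
\end{Lemma}

\begin{proof}
The even part of a second eigenfunction belongs to $E(\Omega)$ and has zero mean gradient. By Proposition~\ref{prop:mean}, all second eigenfunctions are therefore odd. They are continuous on $\overline\Omega$, by Lemma~\ref{lem:H2}. A nonzero eigenfunction cannot vanish on a boundary arc. Indeed, its extension by zero across that arc would be a weak solution of the Helmholtz equation, hence analytic, and so identically zero.

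Choose coordinates with $\Omega\subset\{|y|<w/2\}$, and write
\[
\Omega=\{(x,y):|x|<a,\ -g(-x)<y<g(x)\}.
\]
Let $\Gamma$ be the graph of $g$ over $(-a,a)$, and put $k=\sqrt{\mu_2}$. Green's formula for $u\in E(\Omega)$ and $\sin ky$ gives $\int_{\partial\Omega}u\cos(ky)\nu_y\,ds=0$. Since $u$ is odd, the upper and lower graphs contribute equally. Therefore
\begin{equation}\label{eq:flux}
\int_{-a}^au(x,g(x))\cos(kg(x))\,dx=0\qquad\text{for every }u\in E(\Omega).
\end{equation}
The weight $\cos(kg)$ is continuous, and it is nonnegative because $kw\le\pi$. If it vanishes identically, then $g\equiv w/2$. In that case $\Omega$ is a rectangle with a double second eigenvalue, that is, a square.

Suppose that the weight does not vanish identically. By \eqref{eq:flux}, every nonzero $u\in E(\Omega)$ takes both signs on $\Gamma$. However, $u$ cannot take alternating signs at three consecutive points $z_1,z_2,z_3$ of $\Gamma$. If it did, then $z_1,z_2,z_3,-z_1$ would be four boundary points in cyclic order with alternating signs. By Courant's theorem, the sets $\{u>0\}$ and $\{u<0\}$ are connected. We could then join $z_1$ to $z_3$ and $z_2$ to $-z_1$ by disjoint paths in $\Omega$, which is impossible.

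Consequently, each nonzero $u$ is of exactly one of two types. Along $\Gamma$, either a positive value precedes a negative one, or a negative value precedes a positive one. Both conditions are open, and they are interchanged by $u\mapsto-u$. This disconnects the punctured plane $E(\Omega)\setminus\{0\}$, a contradiction.
\end{proof}

\subsection{An upper bound for centrally symmetric domains}

\begin{Lemma}\label{lem:upper}
If $\Omega=-\Omega$ and $D\ge\sqrt2\,w$, then $\mu_2w^2\le\pi^2$.
\end{Lemma}

\begin{proof}
After a rotation and a dilation, $D=2\pi$ and $(\pm\pi,0)\in\partial\Omega$. Put $r=w/2$. Central symmetry gives $B_r\subset\Omega\subset B_\pi$, where the discs are centered at the origin. If $r\le2$, Lemma~\ref{lem:cheng} already gives $\mu_2w^2\le16j_{0,1}^2/\pi^2<\pi^2$. We therefore assume that $r>2$, and set
\[
\theta=\frac{2r^2}{\pi^2}\in\Bigl(\frac12,1\Bigr].
\]
The assertion to be proved is $\mu_2\le1/(2\theta)$.

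\emph{Step 1: the trial function.}
Let $v=\sin(x/2)\cos(y/2)$. It is odd, and so has mean zero. Define
\[
\Psi=8|\nabla v|^2-4v^2=2\cos x\cos y+\cos x-\cos y.
\]
On the square $(0,\pi)^2$, we also have
\begin{equation}\label{eq:Psi}
\Psi=2v^2\Bigl(\cot^2\frac x2+\tan^2\frac y2-2\Bigr).
\end{equation}
The last factor decreases in $x$ and increases in $y$.

Both $\Psi$ and $v^2$ are even in each variable. After a reflection, the part of $\Omega$ in any one quadrant takes the form
\[
U=\{0<x<\pi,\ 0<y<g(x)\}.
\]
Here $g$ is continuous and concave on $[0,\pi]$, with $g(0)\ge r>2$ and $0\le g(x)\le\sqrt{\pi^2-x^2}$. We shall prove that
\begin{equation}\label{eq:goal}
\int_U\Psi\le\frac83(1-\theta).
\end{equation}

\emph{Step 2: reduction to a straight side.}
For $t>0$, put
\[
T_t=\{(x,y)\in(0,\pi)^2:\ y<t(\pi-x)\},\qquad J(t)=\int_{T_t}\Psi.
\]
The function $\Psi(x,g(x))$ is positive for small $x>0$ and equals $-4$ at $x=\pi$. Let $x_*\in(0,\pi)$ be its largest zero, and set
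\[
y_*=g(x_*),\qquad t_*=\frac{y_*}{\pi-x_*}.
\]
By \eqref{eq:Psi}, $\tan^2(y_*/2)<2<\tan^21$. Hence $y_*<2<g(0)$, and concavity gives
\[
y_*\le g(x)\le t_*(\pi-x)\quad\text{on }[0,x_*],\qquad
g(x)\ge t_*(\pi-x)\quad\text{on }[x_*,\pi].
\]
Up to a null set, points of $T_{t_*}\setminus U$ satisfy $x\le x_*$ and $y\ge y_*$, so $\Psi\ge0$ there. Points of $U\setminus T_{t_*}$ satisfy $x\ge x_*$ and $y<g(x)$, so $\Psi\le0$ there. Thus
\begin{equation}\label{eq:compare}
\int_U\Psi\le J(t_*).
\end{equation}

\emph{Step 3: estimates for $J$.}
For $0<t<1$, the substitution $s=\pi-x$ gives
\begin{align*}
J(t)&=-\int_0^\pi\bigl((1+2\cos s)\sin ts+ts\cos s\bigr)\,ds\\
&=\frac{2t(1+\cos\pi t)}{1-t^2}-\frac{1-\cos\pi t}t+2t
=\frac{2(1-t^2)}t\bigl((1+t^2)c^2-1\bigr),
\end{align*}
where
\[
c=\frac{\cos(\pi t/2)}{1-t^2}=\prod_{j\ge1}\Bigl(1-\frac{t^2}{(2j+1)^2}\Bigr).
\]
Since $\sum_{j\ge1}(2j+1)^{-2}=\pi^2/8-1<1/4$, we have $c\ge1-t^2/4$. As a function of $t^2\in[0,1]$, the product is convex, because its factors are positive, decreasing and affine. Its endpoint values are $1$ and $\pi/4<4/5$, so $c\le1-t^2/5$. It follows that
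\[
(1+t^2)c^2\ge(1+t^2)\Bigl(1-\frac{t^2}2\Bigr)\ge1
\]
and
\[
\frac{(1+t^2)c^2-1}t\le\frac{3t}5-\frac{8t^3}{25}\le\frac1{\sqrt{10}}<\frac13.
\]
Therefore
\begin{equation}\label{eq:Jsmall}
0\le J(t)\le\frac43(1-t)\qquad\text{for }0<t\le1.
\end{equation}

The reflection $(x,y)\mapsto(\pi-y,\pi-x)$ preserves $\Psi$. It maps $(0,\pi)^2\setminus T_t$ onto $T_{1/t}$, up to a null set. Since $\Psi$ has integral zero over $(0,\pi)^2$, we obtain
\begin{equation}\label{eq:Jlarge}
J(t)=-J(1/t)\le0\qquad\text{for }t\ge1.
\end{equation}

\emph{Step 4: proof of \eqref{eq:goal}.}
If $t_*\ge1$, use \eqref{eq:compare} and \eqref{eq:Jlarge}. Suppose that $t_*<1$, so that $x_*+y_*<\pi$. The relation $\cot^2(x_*/2)+\tan^2(y_*/2)=2$ shows that $x_*-\pi/2$ and $y_*-\pi/2$ have the same sign. Both are therefore negative. On the other hand, $x_*^2+y_*^2\ge r^2=\theta\pi^2/2$. Hence
\[
x_*,\,y_*\ge\frac{\pi\sigma}2,\qquad\text{where }\sigma=\sqrt{2\theta-1}\in(0,1].
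\]
This gives $t_*\ge\sigma/(2-\sigma)$. Since $(1+\sigma)(2-\sigma)\ge2$, we conclude that
\[
1-t_*\le\frac{2(1-\sigma)}{2-\sigma}\le1-\sigma^2=2(1-\theta).
\]
Now \eqref{eq:goal} follows from \eqref{eq:compare} and \eqref{eq:Jsmall}.

\emph{Step 5: conclusion.}
Because $g(0)>\pi/2$, the set $U$ contains $T_{1/2}$. Thus
\[
\int_U4v^2\ge\int_0^\pi(1+\cos s)\Bigl(\frac s2+\sin\frac s2\Bigr)ds=\frac{\pi^2}4+\frac13>\frac83.
\]
Combining this with \eqref{eq:goal} and adding the four quadrants, we obtain
\[
8\int_\Omega|\nabla v|^2\le(2-\theta)\int_\Omega4v^2\le\frac4\theta\int_\Omega v^2.
\]
Hence $\mu_2\le1/(2\theta)=\pi^2/w^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(1) Lemmas~\ref{lem:cheng} and~\ref{lem:eight} give $D^2/w^2<4j_{0,1}^2/8$.

(2) Translate $\Omega$ so that $\Omega=-\Omega$, and suppose that $D\ge\sqrt2\,w$. Lemma~\ref{lem:upper} gives $\mu_2w^2\le\pi^2$. Since $\mu_2$ is double, Lemma~\ref{lem:lower} shows that $\Omega$ is a square, for which $D/w=\sqrt2$.
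\end{proof}

\end{document}
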